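\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[headings]{fullpage}
\usepackage{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\rb{\rho_{\mathsf b}}
\def\rr{\rho_{\mathsf r}}
\def\one{\mathbf{1}}

\begin{document}
\title[Unmatched points in asymmetric stable matchings]{Unmatched points in the asymmetric stable matching of Poisson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stable matching of a homogeneous Poisson process in $\R^d$ whose points are blue with probability $\eps$ and red otherwise, where two blue points may not be matched to each other. Holroyd, Martin and Peres asked whether all points can be matched when $\eps$ is small. We show that this never happens: for every $d\ge1$ and every $\eps>0$, the unmatched blue points have positive intensity, bounded below by $\exp(-\eps^{-1-o(1)})$ as $\eps\to0$. The proof combines monotone chains with a coarse-graining over spatial scales. We also show that the same intensity is obtained as a limit from matchings computed in bounded windows.
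\end{abstract}

\maketitle

\section{Introduction}
Pairing up the points of a random pattern by a simple local rule can create dependence on all length scales. A prominent example is the \emph{stable matching} of \citet{gs} with preferences given by distance. Balls grow at unit speed around all points, and two points are matched and withdrawn as soon as their balls reach each other's centers. Such matchings have been studied for Poisson processes with one or two colors \citep{hpps}, and between a Poisson process and Lebesgue measure \citep{hhp}. In these models, a comparison of intensities decides whether all points find a partner.

This is no longer so in the asymmetric model of \citet{hmp}. The points of a unit-intensity Poisson process in $\R^d$ are independently colored blue with probability $\eps$ and red otherwise. Red points accept partners of either color, while blue points accept only red ones. Every red point is matched, and for $\eps>1/2$ some blue points must be left over. For small $\eps$, however, there is an ample supply of red points, and the outcome depends on how quickly they use each other up.

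\citet{hmp} asked whether there is a choice of intensities for which all points are matched. They proved that, for fixed $\eps$, the intensity of unmatched blue points converges to $\eps e^{1-1/\eps}$ as $d\to\infty$. Thus unmatched points exist once $d$ exceeds a bound depending on $\eps$. They also obtained unmatched points for all $\eps$ when the Euclidean metric is replaced by a hierarchical one. These proofs rest on an approximation by a tree and on an exact recursion, respectively. To our knowledge, the question has remained open in every fixed Euclidean dimension, including $d=1$.

In the present paper, we answer it in all dimensions. Loosely speaking, a blue point has an advantage over a red one because it survives encounters with other blue points. We show that such an encounter can be inserted into the history of a long-lived point at many spatial scales, each time at a bounded cost in probability and without disturbing the larger scales. The advantage therefore accumulates until the surviving blue points outnumber the red ones.

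Our strategy resembles the treatment of edge effects by \citet{nhsbs}. There, following \citet{aldous}, a globally defined object is localized by means of descending chains. Its large-scale behavior is then reduced to robustly good boxes, in which a deterministic geometric construction succeeds. Our argument has two similar steps, with concentric shells in place of boxes. Monotone chains serve both to localize the matching and to find points whose lifetimes can be extended by removing a bounded number of obstacles. To remove red obstacles we use a parity inequality; parity also plays a central role in the hierarchical model of \citet{hmp}. The separation of long-lived points and the effect of deleting matched pairs are used as in \citet{hpps}.

Section~\ref{defSec} introduces the model and states the results. Section~\ref{modSec} shows that the matching is well defined and describes two ways of modifying it locally. The main theorem is proved in Section~\ref{proofSec}, and Section~\ref{edgeSec} deals with bounded windows. A deterministic geometric lemma is verified in Appendix~\ref{app}.

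\section{Definitions and main results}\label{defSec}

\subsection{Preliminaries}
Let $d\ge1$. We write $\nu$ for Lebesgue measure, $o$ for the origin, $e_1$ for the first unit vector and $B(x,a)$ for the closed ball with center $x$ and radius $a$. The letters $c,C,C_0,C_1,\dots$ denote positive constants that depend only on $d$. The values of $c$ and $C$ may change from line to line.

A \emph{configuration} is a locally finite set $\varphi\subset\R^d$ whose points are colored red or blue. Two distinct points are \emph{compatible} if at least one of them is red. A \emph{descending chain} is a sequence of distinct points $x_1,x_2,\dots$ for which $|x_i-x_{i+1}|$ is strictly decreasing. We call $\varphi$ \emph{regular} if its pairwise distances are distinct and it has no infinite descending chain.

Let $\eps\in(0,1)$ and put $L=\log(e/\eps)$. Let $X$ be the union of independent homogeneous Poisson processes of blue and red points, with intensities $\eps$ and $1-\eps$. Then $X$ is almost surely regular \citep{hm,dl}. We use the multivariate Mecke formula \citep[Theorem~4.4]{lp} in the following form. If $\lambda$ is the intensity of one of the colors and $\psi$ runs through the $k$-element sets of points of $X$ with that color, then for measurable $f\ge0$,
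\begin{equation}\label{mecke}
\E\sum_\psi f(X\setminus\psi,\psi)=\frac{\lambda^k}{k!}\int\E f(X,\{z_1,\dots,z_k\})\,\mathrm dz_1\cdots\mathrm dz_k .
\end{equation}

\subsection{Definitions}
It is convenient to allow the growth of the balls to be stopped at a time $s$.

\begin{definition}
Let $s\in(0,\infty]$. Consider a family of disjoint compatible pairs in $\varphi$, each of length less than $s$. Let $t(x)$ be the length of the pair containing $x$, and put $t(x)=s$ if there is no such pair. The family is an \emph{$s$-stable matching} if
\begin{equation}\label{stab}
|x-y|\ge t(x)\wedge t(y)\qquad\text{for all compatible }x,y\in\varphi .
\end{equation}
For $s=\infty$ it is called a \emph{stable matching}.
\end{definition}

By Lemma~\ref{basic} below, a regular configuration has exactly one stable matching. From now on, $t(x)\in(0,\infty]$ refers to this matching and is called the \emph{lifetime} of $x$. The point $x$ is \emph{alive at time $s$} if $t(x)\ge s$. Let $\rb(s)$ and $\rr(s)$ be the intensities of the blue and the red points of $X$ that are alive at time $s$. In particular, $\rb(\infty)$ is the intensity of unmatched blue points.

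\subsection{Main results}
The proofs of the following results are given in Sections~\ref{proofSec} and~\ref{edgeSec}.

\begin{theorem}\label{main}
For every $d\ge1$ there is a constant $C$ such that, for all $\eps\in(0,1)$,
$$\rb(\infty)\ge\exp\big(-C\eps^{-1}\log^C(e/\eps)\big).$$
In particular, almost surely infinitely many blue points are unmatched.
\end{theorem}

We do not claim that the dependence on $\eps$ is optimal. The next result shows that the phenomenon is already present in finite point patterns. Let $W_N=[-N/2,N/2]^d$, and let $\widehat\rho_N$ be the number of unmatched blue points in the stable matching of $X\cap W_N$, divided by $N^d$.

\begin{corollary}\label{window}
For all $d\ge1$ and $\eps\in(0,1)$, almost surely $\widehat\rho_N\to\rb(\infty)>0$ as $N\to\infty$.
\end{corollary}

\section{Well-definedness and local modifications}\label{modSec}

\subsection{Basic properties}
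For $s\in(0,\infty)$, we introduce the vacant sets
\begin{align*}
U_s(\varphi)&=\{w\in\R^d:\ |w-z|\ge t(z)\wedge s\text{ for all }z\in\varphi\},\\
V_s(\varphi)&=\{w\in\R^d:\ |w-z|\ge t(z)\wedge s\text{ for all red }z\in\varphi\}.
\end{align*}
Adding finitely many points to a regular configuration preserves regularity for almost all positions of these points. The exceptional null sets will be ignored.

\begin{lemma}\label{basic}
Let $\varphi$ be regular and $0<s\le s'<\infty$.
\begin{enumerate}
\item[(i)] There is exactly one stable matching. Its pairs of length less than $s$ form the unique $s$-stable matching.
\item[(ii)] Deleting matched pairs, or points alive at time $s$, does not change $t(z)\wedge s$ for the remaining points $z$.
\item[(iii)] A red point added at $w$ is alive at time $s$ if and only if $w\in U_s(\varphi)$. For a blue point, the same holds with $V_s(\varphi)$.
\item[(iv)] Red points alive at time $s$ have mutual distances at least $s$. A ball of radius $a$ contains at most $2(1+2(a+s')/s)^d$ points with lifetime in $[s,s']$.
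\end{enumerate}
\end{lemma}

\begin{proof}
Call a compatible pair an edge. As all lengths are distinct, a family of edges is a stable matching if and only if it obeys the following rule: an edge belongs to the family exactly when no shorter adjacent edge does.

There is no infinite sequence of successively adjacent edges with decreasing lengths. Indeed, each point would lie in only finitely many of these edges. Starting at a point of the first edge, and always moving along the last edge of the sequence that contains the current point, we would obtain an infinite descending chain. By K\"onig's lemma, the rule therefore decides every edge after finitely many steps. This gives existence, uniqueness and measurability. The same rule, restricted to edges shorter than $s$, characterizes $s$-stability, which proves (i).

Condition~\eqref{stab} is preserved under the deletions in (ii), so (ii) follows from uniqueness. If $w$ lies in the vacant set named in (iii), then the old $s$-stable matching remains $s$-stable with $w$ unmatched. The converse follows from (ii) and~\eqref{stab}.

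The first claim in (iv) is immediate from~\eqref{stab}. Each point counted in the second claim belongs to a pair with a red point that is alive at time $s$ and lies in the concentric ball of radius $a+s'$. A volume comparison completes the proof.
\end{proof}

By~\eqref{mecke} and part (iii),
\begin{equation}\label{palm}
\rb(s)=\eps\,\P(o\in V_s(X)),\qquad \rr(s)=(1-\eps)\,\P(o\in U_s(X)).
\end{equation}
The blue points with lifetime in $[s,\infty)$ are matched to red points alive at time $s$. By the mass-transport principle, two point processes that are matched bijectively in a jointly stationary way have the same intensity \citep{hpps}. Hence,
\begin{equation}\label{transport}
\rb(\infty)\ge\rb(s)-\rr(s).
\end{equation}

\subsection{Removal of points}
For each $i\in\Z$, fix a tiling of $\R^d$ by half-open cubes of diameter $2^i$. In the following, a \emph{cube} is a member $Q$ of one of these tilings, and $h(Q)$ is its diameter. Distances within $Q$ are smaller than $h(Q)$, so $Q$ contains at most one red point alive at time $h(Q)$.

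Fix a cube $Q$ and write $h=h(Q)$. Let $\psi_{\mathsf b}$ be the set of blue points in $Q$ that are alive at time $h$, and put
$$K(Q)=\#\psi_{\mathsf b},\qquad v(Q)=\eps\,\nu(Q\cap V_h).$$
A set $\psi$ of red points of $\varphi\cap Q$ is called \emph{detachable} if, together with any $w\in\psi$, it contains the partner of $w$ in the $h$-stable matching (if there is one) and every $z\in\varphi$ with $|w-z|<t(z)\wedge h$. Unions of detachable sets are detachable, so there is a largest one, denoted by $\psi_{\mathsf r}$. The next lemma is a variant of the familiar Markov property of the Poisson process at stopping sets.

\begin{lemma}\label{markov}
\begin{enumerate}
\item[(i)] Given $X\setminus\psi_{\mathsf b}$, the set $\psi_{\mathsf b}$ is a Poisson process of intensity $\eps$ on $Q\cap V_h(X\setminus\psi_{\mathsf b})=Q\cap V_h(X)$.
\item[(ii)] Given $X\setminus\psi_{\mathsf r}$, the set $\psi_{\mathsf r}$ is a Poisson process of intensity $1-\eps$ on $Q\cap U_h(X\setminus\psi_{\mathsf r})$.
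\end{enumerate}
\end{lemma}

\begin{proof}
We start with (ii). Let $\psi$ be a set of red points of $X\cap Q$. If $\psi$ is detachable, then Lemma~\ref{basic}(ii) gives $\psi\subset U_h(X\setminus\psi)$. Conversely, under this inclusion the $h$-stable matchings of $\psi$ and of $X\setminus\psi$ together satisfy~\eqref{stab}. They then form the $h$-stable matching of $X$, and $\psi$ is detachable.

In that case, a set $\psi'\subset X\setminus\psi$ is detachable in $X\setminus\psi$ if and only if $\psi\cup\psi'$ is detachable in $X$. Let $\mathcal N$ be the family of configurations without a non-empty detachable set. We have shown that $\psi=\psi_{\mathsf r}$ if and only if $X\setminus\psi\in\mathcal N$ and $\psi\subset U_h(X\setminus\psi)$. Thus~\eqref{mecke} yields
$$\E f(X\setminus\psi_{\mathsf r},\psi_{\mathsf r})=\E\Big[\one\{X\in\mathcal N\}\sum_{k\ge0}\frac{(1-\eps)^k}{k!}\int_{(Q\cap U_h(X))^k}f(X,\{z_1,\dots,z_k\})\,\mathrm dz\Big].$$
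For fixed $X$, the inner sum is integration against a multiple of the asserted Poisson law. This proves (ii). Part (i) follows in the same way from Lemma~\ref{basic}(ii) and (iii), with $\mathcal N=\{K(Q)=0\}$.
\end{proof}

We will use two operations associated with $Q$.
\begin{enumerate}
\item[{\bf (B)}] If $K(Q)\ge1$ and $v(Q)\le v$ for a prescribed number $v$, delete one point of $\psi_{\mathsf b}$, chosen by any rule.
\item[{\bf (R)}] If $Q$ contains a red point alive at time $h$, replace $\psi_{\mathsf r}$ by a fresh sample of the Poisson process in Lemma~\ref{markov}(ii), conditioned to have an even number of points.
\end{enumerate}
In {\bf (R)}, the red point alive at time $h$ forms a detachable set by~\eqref{stab}. Hence $\psi_{\mathsf r}$ consists of this point and of pairs shorter than $h$, and $\#\psi_{\mathsf r}$ is odd. The new points are all matched among themselves before time $h$.

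\begin{lemma}\label{cost}
Let $Y$ be a random configuration and $A$ an event such that $\P(A,\,Y\in\cdot\,)\le a\,\P(X\in\cdot\,)$ for some $a>0$. Suppose that on $A$ one of the two operations is applicable to $Y$, and let $Y'$ be the result. Then $\P(A,\,Y'\in\cdot\,)$ is at most $av\,\P(X\in\cdot\,)$ for {\bf (B)} and at most $a\,\P(X\in\cdot\,)$ for {\bf (R)}.
\end{lemma}

\begin{proof}
Let $H$ be a measurable set of configurations. For {\bf (B)}, formula~\eqref{mecke} gives
$$\P(A,\,Y'\in H)\le a\,\E\sum_{z\in\psi_{\mathsf b}}\one\{X\setminus\{z\}\in H,\ v(Q)\le v\}=a\,\E\big[v(Q)\one\{X\in H,\ v(Q)\le v\}\big].$$
For {\bf (R)}, put $Z=X\setminus\psi_{\mathsf r}$. Then
$$\P(A,\,Y'\in H)\le a\,\E\big[\P(\#\psi_{\mathsf r}\text{ odd}\mid Z)\,\P(X\in H\mid Z,\ \#\psi_{\mathsf r}\text{ even})\big].$$
A Poisson variable is at least as likely to be even as odd, so the right-hand side is at most $a\,\P(X\in H)$.
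\end{proof}

\section{Proofs}\label{proofSec}
For $\eps>3/4$, letting $s\to0$ in~\eqref{transport} gives $\rb(\infty)\ge1/2$. Throughout this section, we therefore assume that $\eps\le3/4$.

\subsection{Coarse-graining over scales}
Let $n\ge1$ be an integer and $M\ge1$. Put $T=128^{2n+1}$, and for $j\in\{n+1,\dots,2n\}$ define the disjoint shells
$$A_j=\{w\in\R^d:\ R_j/5<|w|<18R_j\},\qquad R_j=128^j .$$
The \emph{depth} of a cube $Q\subset A_j$ is the integer $\ell(Q)=\log_2(R_j/h(Q))$. With the constant $C_0$ from Lemma~\ref{geom} below, we call $A_j$ \emph{good} if
\begin{enumerate}
\item[{\bf (D)}] every $w\in A_j$ is within distance $\sqrt{R_j}$ of a red point with lifetime at least $1$ (density condition), and
\item[{\bf (V)}] every cube $Q\subset A_j$ with $\ell(Q)\ge1$ and $K(Q)\le C_0$ satisfies $v(Q)\le M\ell(Q)$ (vacancy condition).
\end{enumerate}

A point $z\in X$ \emph{covers the origin} if $|z|<t(z)\wedge T$. For $J\subset\{n+1,\dots,2n\}$, let $F_J$ be the event that all points covering the origin are blue, that there is exactly one of them in each $A_j$ with $j\in J$, and that there are no others. These events are disjoint and contained in $\{o\in V_T(X)\}$. We abbreviate $E=F_\emptyset=\{o\in U_T(X)\}$.

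The theorem rests on the following comparison, which is established in Section~\ref{surgSec}.

\begin{proposition}\label{surgery}
There is a constant $C_1\ge1$ such that, with $\theta=\eps/(C_1M^{C_0})$, every $J$ satisfies
$$\P(F_J)\ge\theta^{\#J}\,\P(E,\ A_j\text{ is good for all }j\in J).$$
\end{proposition}

In addition, we need a crude lower bound on $\rb(T)$ and an estimate on the number $G$ of good shells.

\begin{lemma}\label{clump}
There is a constant $C_2$ such that $\rb(T)\ge e^{-C_2Ln}$.
\end{lemma}

\begin{lemma}\label{good}
If $M\ge C$, then $\P(G<n/2)\le Ce^{-c2^n}+2^ne^{-Mn/8}$.
\end{lemma}

We first explain how these three results imply the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $M=C_3L$ and $n=\lceil C_4L/\theta\rceil$, so that $n\ge C_4L$. Choosing first $C_3$ and then $C_4$ large, we obtain from Lemma~\ref{good} that
$$\P(G<n/2)\le\tfrac14e^{-C_2Ln}\qquad\text{and}\qquad(1+\theta)^{n/2}\ge4/\eps .$$
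Suppose that $\rr(T)>\rb(T)/2$. Then~\eqref{palm} and Lemma~\ref{clump} give $\P(E)\ge\frac12e^{-C_2Ln}$, and hence $\P(E,\,G\ge n/2)\ge\P(E)/2$. Summing Proposition~\ref{surgery} over $J$ yields
$$\rb(T)\ge\eps\sum_J\P(F_J)\ge\eps\,\E\big[\one_E(1+\theta)^G\big]\ge\frac\eps2(1+\theta)^{n/2}\,\P(E)\ge2\rr(T),$$
a contradiction. Therefore $\rr(T)\le\rb(T)/2$, and~\eqref{transport} shows that
$$\rb(\infty)\ge\tfrac12\rb(T)\ge\tfrac12e^{-C_2Ln}.$$
Since $n\le C\eps^{-1}L^{C_0+1}$, this is the asserted bound. The almost sure statement follows from ergodicity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{clump}]
Let $m=\lceil\nu(B(o,1))\rceil+42\cdot7^dn$, and choose $a\ge1$ with $\nu(B(o,a))=m$. Consider the event that $B(o,a)$ contains exactly $m$ blue points and that there are no further points in $B(o,2a)$. It has probability
$$e^{-2^dm}(\eps m)^m/m!\ge(\eps e^{-2^d})^m .$$
On this event, the $m$ points have lifetime at least $a$. By Lemma~\ref{basic}(iv), for each $i\ge0$ at most $2\cdot7^d$ of them have lifetime in $[2^ia,2^{i+1}a]$. As $T\le2^{21n}$, one of them is alive at time $T$. Thus $m\rb(T)\ge(\eps e^{-2^d})^m$.
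\end{proof}

\begin{proof}[Proof of Lemma~\ref{good}]
With probability at least $c$, a given ball of radius $2$ contains exactly one point, which is red and lies in the concentric unit ball. Such a point has lifetime at least $1$. The shell $A_j$ is covered by $CR_j^{d/2}$ balls of radius $\sqrt{R_j}/2$, each of which contains at least $cR_j^{d/2}$ disjoint balls of radius $2$. Hence the probability that {\bf (D)} fails in some shell is at most
$$\sum_{j>n}CR_j^{d/2}\exp(-cR_j^{d/2})\le Ce^{-c2^n}.$$

To deal with {\bf (V)}, we claim that disjoint cubes $Q_1,\dots,Q_k$ satisfy
\begin{equation}\label{product}
\E\prod_{i\le k}2^{-K(Q_i)}e^{v(Q_i)/2}=1 .
\end{equation}
Let $Q_1$ have the largest diameter, and condition on $X\setminus\psi_{\mathsf b}$ for this cube. By Lemma~\ref{basic}(ii), this determines $v(Q_1)$ and all factors with $i\ge2$. By Lemma~\ref{markov}(i), $K(Q_1)$ is conditionally Poisson with mean $v(Q_1)$, so the first factor has conditional expectation $1$. Now~\eqref{product} follows by induction.

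A shell contains at most $C2^{d\ell}$ cubes of depth $\ell$. By~\eqref{product} and Markov's inequality, the probability that {\bf (V)} fails in each of $k$ given shells is at most
$$\Big(\sum_{\ell\ge1}C2^{d\ell}\,2^{C_0}e^{-M\ell/2}\Big)^k\le e^{-Mk/4},$$
provided that $M\ge C$. A union bound over the sets of $\lceil n/2\rceil$ shells completes the proof.
\end{proof}

\subsection{Rearrangement of good shells}\label{surgSec}
It remains to prove Proposition~\ref{surgery}. In each shell $A_j$ with $j\in J$, we select two red points, remove everything that prevents them from being matched to each other, and color the inner one blue.

Suppose that $E$ occurs and that $A_j$ satisfies {\bf (D)}. Write $R=R_j$ and $\tau(z)=t(z)\wedge(R/100)$. For $z\in X$, let $Q(z)$ be the cube containing $z$ whose diameter $h(z)$ lies in $(\tau(z)/20,\tau(z)/10]$. A red point $p$ is called a \emph{peak} if $\tau(p)\ge1$ and
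\begin{equation}\label{peak}
\tau(z)<2\tau(p)\qquad\text{for all red $z\in X$ with }|z-p|\le2\tau(z).
\end{equation}
Let $x\in B(Re_1,R/5)$ and $y\in B(4Re_1,R/5)$ be peaks. Since $|x|\le1.2R$, $|y|\ge3.8R$ and $2.6R\le|x-y|\le3.4R$, we have
\begin{equation}\label{xy}
|x|<|x-y|<|y|\wedge4R .
\end{equation}
A point $z\in X$ is an \emph{obstacle} for $p\in\{x,y\}$ if
$$t(z)\ge t(p)\qquad\text{and}\qquad|z-p|\le t(z)\wedge4R .$$
Let $D$ consist of all obstacles for $x$ or $y$, together with their partners. Note that $x,y\in D$. The geometric facts that we need are collected in the next lemma, whose proof is postponed to Appendix~\ref{app}.

\begin{lemma}\label{geom}
There is a constant $C_0$ such that the following holds in the above situation.
\begin{enumerate}
\item[(i)] In each of the balls $B(Re_1,R/5)$ and $B(4Re_1,R/5)$, the sum of $\sqrt{\tau(p)/R}$ over all peaks $p$ is at least $1/50$.
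\item[(ii)] The set $D$ is a union of matched pairs shorter than $T$, and $\#D\le C_0$. For $z\in D$, we have $Q(z)\subset A_j$ and $h(z)\ge h(x)\wedge h(y)$. Moreover, $Q(z)$ belongs to a list of at most $C_0$ cubes determined by $j$, $Q(x)$ and $Q(y)$.
\item[(iii)] If $z\in D$ is red and $z'\in D\setminus\{z\}$, then $|z-z'|\ge5h(z)$.
\item[(iv)] $K(Q(z))\le C_0$ for all $z\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{surgery}]
We work on the event that $E$ occurs and all shells $A_j$, $j\in J$, are good.

\emph{Step 1: Selection.} For each $j\in J$, choose peaks $x_j$ and $y_j$ in the two balls, independently and with probabilities proportional to $\sqrt{\tau}$. Let $D_j$ be the resulting set $D$. Let $Q_j=Q(x_j)$ and $Q_j'=Q(y_j)$, with depths $\ell_j,\ell_j'\ge1$. The \emph{plan} records the cubes $Q_j,Q_j'$ and, with multiplicities, the cube $Q(z)$ and the color of every $z\in D_j\setminus\{x_j,y_j\}$.

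Fix a possible plan, and let $A$ be the event that it is realized. A cube $Q$ contains at most one red point alive at time $h(Q)$, so $X$ and the plan determine the selected peaks. By Lemma~\ref{geom}(i), a peak $p$ is chosen with probability at most $50\sqrt{20h(p)/R_j}$. Hence,
\begin{equation}\label{select}
\P(A,\,X\in\cdot\,)\le\prod_{j\in J}\big(C2^{-(\ell_j+\ell_j')/2}\big)\,\P(X\in\cdot\,).
\end{equation}

\emph{Step 2: Removal.} We remove the points $z\in\bigcup_j(D_j\setminus\{x_j,y_j\})$ in order of non-increasing $h(z)$, where ties between cubes are broken by a fixed rule. For a blue point we apply {\bf (B)} in $Q(z)$, and for a red point we apply {\bf (R)} in $Q(z)$. The sequence of cubes and of types of operation depends only on the plan.

The distance from $A_j$ to any other shell exceeds $R_j/100$, so Lemma~\ref{geom}(iii) also holds for points from different sets $D_j$. In particular, an operation {\bf (R)} removes no point of $\bigcup_jD_j$ other than the intended one.

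To follow the matching through these operations, we attach labels to the points. An original point $u$ has the label $t(u)\wedge T$ and keeps its partner in the $T$-stable matching of $X$, as long as that partner is present. The points created by an operation {\bf (R)} are paired by their own stable matching and labeled with the lengths of their pairs. We claim that, before an operation in a cube of diameter $h$,
\begin{equation}\label{inv}
\text{the labels satisfy~\eqref{stab}, and every point without a partner has label at least $h$.}
\end{equation}
By uniqueness, \eqref{inv} implies that the pairs shorter than $h$ form the $h$-stable matching of the current configuration. Labels and current lifetimes then agree after truncation at $h$.

Property~\eqref{inv} holds initially. Deleting points preserves~\eqref{stab}. A point created by {\bf (R)} lies in the set $U_h$ of the remaining configuration and has label less than $h$, so~\eqref{stab} is again preserved. Apart from $z$, only complete pairs are deleted. The former partner of $z$ has label $t(z)\ge10h(z)$, which exceeds the diameters of all later cubes. This proves~\eqref{inv}. In particular, each $z$ is alive at time $h(z)$ when its turn comes.

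Next, consider the operation for a blue point $z'\in D_j$. An earlier operation for a red point $z$ has $h(z)\ge h(z')$ and changes $V_{h(z')}$ only inside $B(z,2h(z))$. This ball is disjoint from $Q(z')$ by Lemma~\ref{geom}(iii). Earlier operations {\bf (B)} do not change $V_{h(z')}$ at all. Thus $v(Q(z'))$ still has its original value. By {\bf (V)} and Lemma~\ref{geom}(ii) and (iv), this value is at most $M\ell_j\ell_j'$.

Let $X'$ be the configuration after all operations. Combining~\eqref{select} with Lemma~\ref{cost}, we obtain
\begin{equation}\label{dom}
\P(A,\,X'\in\cdot\,)\le a\,\P(X\in\cdot\,),\qquad a=\prod_{j\in J}C2^{-(\ell_j+\ell_j')/2}(M\ell_j\ell_j')^{C_0}.
\end{equation}

\emph{Step 3: The new pairs.} Let $X''$ arise from $X'$ by coloring all $x_j$ blue. Pair $x_j$ with $y_j$ and give both the label $|x_j-y_j|$. Since each $D_j$ is a union of pairs, every point without a partner now has label $T$. We check~\eqref{stab} between $p\in\{x_j,y_j\}$ and a point $u\notin\{x_j,y_j\}$ of $X''$.
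\begin{itemize}
\item Let $u$ be an original point that was not selected. Then $u$ is not an obstacle for $p$. Either $t(u)<t(p)$, in which case $|u-p|\ge t(u)$ because $p$ was red, or $|u-p|>t(u)\wedge4R_j$. By~\eqref{xy}, both bounds suffice.
\item Let $u$ have been created in a cube $Q(z)$. Then its label is less than $h(z)$, whereas $|u-p|\ge4h(z)$.
\item Let $u\in\{x_i,y_i\}$ with $i\ne j$. Then $|u-p|>4(R_i\wedge R_j)$, which exceeds one of the two labels.
\end{itemize}
We have therefore identified the $T$-stable matching of $X''$.

By~\eqref{xy}, each $x_j$ covers the origin and no $y_j$ does. The other original points do not cover it because $E$ occurs. The points created in $A_j$ do not cover it either, since their labels are less than $R_j/1000$. Hence $X''$ belongs to the event $F(\mathbf Q)$ that $F_J$ occurs and that, for each $j\in J$, the point of $A_j$ covering the origin lies in $Q_j$ and has its partner in $Q_j'$. Here $\mathbf Q=(Q_j,Q_j')_{j\in J}$.

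\emph{Step 4: Summation.} Let $H$ be the set of configurations that can be turned into an element of $F(\mathbf Q)$ by recoloring $\#J$ red points, in such a way that these become the points covering the origin. On $A$ we have $X'\in H$. The recolored points can be read off from the resulting configuration. Thus, applying~\eqref{mecke} once to each color,
$$\P(X\in H)\le\Big(\frac{1-\eps}{\eps}\Big)^{\#J}\P(F(\mathbf Q)).$$
By~\eqref{dom}, it follows that $\P(A)\le a\,\eps^{-\#J}\P(F(\mathbf Q))$.

By Lemma~\ref{geom}(ii), at most $C^{\#J}$ plans share the same $\mathbf Q$. For fixed depths $(\ell_j,\ell_j')_{j\in J}$, the events $F(\mathbf Q)$ are disjoint subsets of $F_J$. Summing over all plans, we arrive at
$$\P(E,\ A_j\text{ is good for all }j\in J)\le\bigg(\frac{CM^{C_0}}{\eps}\Big(\sum_{\ell\ge1}\ell^{C_0}2^{-\ell/2}\Big)^2\bigg)^{\#J}\P(F_J),$$
and the series converges.
\end{proof}

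\section{Analysis of edge effects}\label{edgeSec}
To pass to bounded windows, we combine the absence of descending chains with the ergodic theorem, as \citet{nhsbs} do for geodesic tortuosity.

\begin{proof}[Proof of Corollary~\ref{window}]
Fix $s<\infty$. For $x\in X$, consider all sequences of successively adjacent edges with decreasing lengths that begin with an edge at $x$ shorter than $s$. By the proof of Lemma~\ref{basic}, they involve only finitely many points. Let $a_s(x)$ be the largest distance of these points from $x$, with $a_s(x)=0$ if there are none. If $B(x,a_s(x))\subset W_N$, then $x$ is alive at time $s$ in $X\cap W_N$ if and only if it is so in $X$.

By the ergodic theorem, the number of points $x\in X\cap W_N$ with $a_s(x)>a$, divided by $N^d$, converges almost surely to a constant that vanishes as $a\to\infty$. For fixed $a$, only $o(N^d)$ points lie within distance $a$ of the boundary of $W_N$. Consequently, the numbers of blue and red points alive at time $s$ in $X\cap W_N$, divided by $N^d$, converge almost surely to $\rb(s)$ and $\rr(s)$.

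Every blue point that is matched at time $s$ or later uses a red point alive at time $s$. Therefore, almost surely,
$$\rb(s)-\rr(s)\le\liminf_{N\to\infty}\widehat\rho_N\le\limsup_{N\to\infty}\widehat\rho_N\le\rb(s).$$
As $s\to\infty$, we have $\rb(s)\to\rb(\infty)$, and $\rr(s)\le Cs^{-d}$ by Lemma~\ref{basic}(iv). The limit is positive by Theorem~\ref{main}.
\end{proof}

\appendix
\section{Geometry of peaks and obstacles}\label{app}
We use repeatedly that, on $E$, every $u\in X$ with $|u|<T$ satisfies $t(u)\le|u|$. Note also that $18R<T$ and $R\ge128^2$.

\begin{proof}[Proof of Lemma~\ref{geom}]
(i) Let $w$ lie on a fixed segment of length $R/5$ whose midpoint is the center of the ball under consideration. By {\bf (D)}, there is a red point $z_0$ with $|z_0-w|\le\sqrt R$ and $\tau(z_0)\ge1$. If $z_k$ is not a peak, choose a red point $z_{k+1}$ with
$$\tau(z_{k+1})\ge2\tau(z_k)\qquad\text{and}\qquad|z_{k+1}-z_k|\le2\tau(z_{k+1}).$$
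As $\tau\le R/100$, this chain ends at a peak $p$. Summing a geometric series gives
$$|p-w|\le\sqrt R+4\tau(p)\le\min\big\{R/10,\ 5\sqrt{R\tau(p)}\big\}.$$
Thus $p$ lies in the given ball, and the balls of radius $5\sqrt{R\tau(p)}$ around its peaks cover the segment. Hence $\sum_p10\sqrt{R\tau(p)}\ge R/5$.

(ii) Let $z$ be an obstacle for $p$. As $0.8R\le|p|\le4.2R$, we have $|z|\le8.2R$, and so $t(z)\le8.2R$. Both points $u$ of the pair containing $z$ satisfy
\begin{equation}\label{belong}
t(u)\ge t(p),\qquad|u-p|\le2t(u),\qquad|u|\le16.4R .
\end{equation}
We say that $u$ \emph{belongs to} $p$. Since $t(u)\le|u|$, we get $|p|\le3|u|$, and hence $|u|>R/4$. Together with $h(u)\le R/1000$, this gives $Q(u)\subset A_j$. Also, $h(u)\ge h(p)$.

Call $u$ \emph{large} if $\tau(u)=R/100$ and \emph{small} otherwise. Large points lie in $B(o,17R)$ and have lifetime in $[R/100,9R]$. If $u$ is small, we apply~\eqref{peak} to a red point of its pair. Using~\eqref{belong}, we obtain
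\begin{equation}\label{small}
\tau(p)\le t(u)<2\tau(p)\qquad\text{and}\qquad|u-p|<4\tau(p).
\end{equation}
Lemma~\ref{basic}(iv) now bounds the number of points of either kind. The cube of a large point has diameter comparable to $R$ and lies in $A_j$. The cube of a small point has diameter $h(p)$ or $2h(p)$ and is within distance $80h(p)$ of $Q(p)$. This leaves a bounded number of possibilities.

(iii) It suffices to show that $|z-z'|\ge\tau(z)/2$. If $\tau(z')\ge\tau(z)/2$, this follows from~\eqref{stab}, because $z$ is red. Otherwise $z'$ is small. If it belongs to $p$, then~\eqref{belong} gives $|z'-p|<\tau(z)$ and $\tau(z)>2\tau(p)$. By~\eqref{peak}, the second inequality forces $|z-p|>2\tau(z)$. Hence $|z-z'|>\tau(z)$.

(iv) Let $u\in Q(z)$ be blue with $t(u)\ge h(z)>\tau(z)/20$. Then $t(u)\le|u|<18R$. By Lemma~\ref{basic}(iv), the number of such points with $t(u)\ge R/2000$ is bounded.

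If $t(u)<R/2000$, then $z$ is small. Let it belong to $p$. By~\eqref{small}, we have $|u-p|<5\tau(p)$, so the red partner of $u$ is within distance $t(u)+5\tau(p)$ of $p$. If $t(u)\ge5\tau(p)$, this partner would violate~\eqref{peak}. Therefore $u$ lies in $B(p,5\tau(p))$ and has lifetime in $[\tau(p)/20,5\tau(p)]$. Lemma~\ref{basic}(iv) bounds the number of these points as well.
\end{proof}

\end{document}
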